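\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip \noindent {\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hodge}{Hodge}

\title{Hodge and Teichm\"uller by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kahn and Wright's comparison between the Hodge and Teichm\"uller norms, and halve the constant in the upper bound. In place of estimating a Beltrami differential, we estimate cotangent vectors, for which the bound follows from two mean value inequalities. The integral formula for the derivative of the projection from a stratum to moduli space, which underlies the comparison, is proved along the way.
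\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

\heading{The projection and its derivative.} Let $\cH(\kappa)$ be a stratum of Abelian differentials in genus $g$, and let $\pi\colon \cH(\kappa)\to\cM_g$ be the map that forgets the differential. Fix $(X,\omega)\in\cH(\kappa)$, with zero set $\Sigma=\{z_1,\ldots,z_s\}$. In period coordinates, a tangent vector at $(X,\omega)$ is the class $[\eta]\in H^1(X,\Sigma,\bC)$ of a smooth closed one-form $\eta=\eta^{1,0}+\eta^{0,1}$. Its image under $D\pi$ is determined by its pairings with the space $Q(X)$ of holomorphic quadratic differentials. Kahn and Wright computed these pairings \cite[Theorem 1.1]{KW}.

\begin{thm}[Kahn--Wright]\label{T:formula}
Choose disjoint closed discs $D_j$ about the points $z_j$, with positively oriented boundaries $\gamma_j$, and put $X'=X-\bigcup D_j$. Let $F_j$ be the primitive of $\eta$ on $D_j$ that vanishes at $z_j$. Then, for all $q\in Q(X)$,
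$$
\langle D\pi[\eta],q\rangle=\int_{X'} q\,\frac{\eta^{0,1}}{\omega}+\frac1{2i}\sum_j\int_{\gamma_j}F_j\,\frac q\omega .
$$
\end{thm}

\heading{The two norms on the principal stratum.} Now let $(X,q)$ be a quadratic differential with simple zeros, and write $\pi$ also for the projection of its stratum to $\cM_g$. Let $\rho\colon\hat X\to X$ be the holonomy double cover, with deck involution $\tau$ and $\rho^*q=\omega^2$. The zeros of $\omega$ are double, and they are the fixed points of $\tau$. The stratum has tangent space
$$H^1_{-1}(\hat X,\bC)=H^{1,0}_{-1}(\hat X)\oplus H^{0,1}_{-1}(\hat X),$$
where the subscript indicates the classes negated by $\tau$. The proof of Theorem \ref{T:formula} yields the following version of \cite[Corollary 1.2]{KW}.

\begin{cor}\label{C:principal}
The map $q'\mapsto\alpha=\rho^*q'/(2\omega)$ is an isomorphism from $Q(X)$ to $H^{1,0}_{-1}(\hat X)$. For every closed anti-invariant one-form $\eta$,
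$$
\langle D\pi[\eta],q'\rangle=\int_{\hat X}\alpha\,\eta^{0,1}
\qquad\text{and}\qquad
\int_X|q'|=\int_{\hat X}|\alpha\omega|.
$$
\end{cor}

Our main purpose is to give a simpler proof of the comparison of norms \cite[Theorem 1.4]{KW}. Kahn and Wright obtained it with $4/r$ where we have $2/r$.

\begin{thm}\label{T:main}
Suppose that $(\hat X,\omega)$ has unit area and that its shortest saddle connection has length $2r$. Then every $\eta\in H^{0,1}_{-1}(\hat X)$ satisfies
$$
\norm{\eta}_{\Hodge}\le\norm{D\pi[\eta]}_{\Teich}\le\frac2r\norm{\eta}_{\Hodge}.
$$
\end{thm}

Simple poles can also be allowed; see Remark \ref{R:poles}. The theorem is an ingredient in Arana-Herrera's effective count of lattice points in Teichm\"uller space \cite{AH}.

\heading{Previous proofs and what is new.} The obstacle to the upper bound is that the Beltrami differential $\eta^{0,1}/\omega$ is in general unbounded near the zeros of $\omega$. Kahn and Wright correct it by $\overline\partial$ of a vector field and bound the result pointwise. This takes cutoff functions with controlled gradients, a logarithmic estimate for primitives near a zero, and a bound on each of three regions \cite[Lemma 3.2 and Theorem 3.3]{KW}. Su and Zhang compare both norms with the Avila--Gou\"ezel--Yoccoz norm, using Delaunay triangulations and the same estimate for primitives \cite{SZ}. Their inequalities combine to give an upper bound of order $r^{-2}$.

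We prove instead the dual inequality
$$\norm{\alpha}_{\Hodge}\le\frac2r\int_{\hat X}|\alpha\omega|$$
for holomorphic $\alpha$. In this form the problem requires no pointwise control near the zeros. Their $r/2$-neighborhood carries at most two thirds of the mass of $|\alpha|^2$, so it can be discarded, and the vector field and its estimates are no longer needed. We also reach Corollary \ref{C:principal} without the residue formula or the passage through the Teichm\"uller space of $\hat X$ used in \cite[Corollary 2.3 and Section 3.1]{KW}.

Several ingredients come from \cite{KW}: the radii $r/2$ and $r$, the use of the mean value inequality away from the zeros, and the one-line proof of the lower bound. Their proof of Theorem \ref{T:formula} is already short. Ours is a rearrangement of it, with explicit charts in place of a solution of the Beltrami equation, and we claim no new idea there. McMullen has another formula for $D\pi$ \cite{McM}, and the correspondence $q'\mapsto\alpha$ goes back to Douady and Hubbard \cite{DH}.

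\heading{A side remark.} The dual inequality also has a geometric proof. It is a little longer, but it does not depend on the orders of the zeros, and it lowers the constant in Theorem \ref{T:main} to $1/(\sqrt\pi\,r)$. We give it in Section \ref{SS:better}, on which nothing else depends.

\section{The formula for the derivative}\label{S:formula}

As usual in Teichm\"uller theory, a tensor $h\,dz\,d\bar z$ or $h\,|dz|^2$ is integrated as $h\,dx\,dy$. Thus, if $\alpha$ has type $(1,0)$,
\begin{equation}\label{E:wedge}
\int\alpha\,\eta^{0,1}=\frac1{2i}\int\eta\wedge\alpha .
\end{equation}
Besides period coordinates, we take as known only the standard description of tangent vectors to moduli space. If maps $X\to X_t$ have Beltrami differentials $t\mu+O(t^2)$ in $L^\infty$, then the velocity $v$ of $X_t$ at $t=0$ satisfies $\langle v,q\rangle=\int_Xq\mu$. Its Teichm\"uller norm is the supremum of $|\langle v,q\rangle|/\int_X|q|$ over nonzero $q\in Q(X)$.

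\begin{proof}[Proof of Theorem \ref{T:formula}]
Take any smooth function $f$ that is supported in the interiors of the $D_j$ and equals $F_j$ near $z_j$. The closed form $\xi=\eta-df$ vanishes near $\Sigma$, and $[\xi]=[\eta]$ because $f$ vanishes on $\Sigma$.

For small $t$, the local primitives of $\omega_t=\omega+t\xi$ on $X-\Sigma$ are orientation preserving local diffeomorphisms to $\bC$, and they differ by translations. Together with the original charts near $\Sigma$, they define a Riemann surface $X_t$ on which $\omega_t$ is holomorphic. So $(X_t,\omega_t)$ is a path in the stratum with velocity $[\eta]$. In these charts we read off that the identity $X\to X_t$ has Beltrami differential
\begin{equation}\label{E:mu}
\frac{\omega_t^{0,1}}{\omega_t^{1,0}}=t\,\frac{\xi^{0,1}}{\omega}+O(t^2).
\end{equation}
Hence $\langle D\pi[\eta],q\rangle=\frac1{2i}\int_X\xi\wedge(q/\omega)$. On $X'$ we have $\xi=\eta$, which gives the first term of the formula. On $D_j$ the integrand is the exterior derivative of the smooth form $(F_j-f)\,q/\omega$, so Stokes' Theorem gives the remaining terms.
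\end{proof}

\section{The principal stratum}

\subsection{The double cover}\label{SS:cover} The deformation above can be made to respect $\tau$.

\begin{proof}[Proof of Corollary \ref{C:principal}]
Near a ramification point, write $\rho$ as $u=z^2$. Then $\rho^*(h(u)\,du^2)=4z^2h(z^2)\,dz^2$. So $\rho^*Q(X)$ consists exactly of the invariant holomorphic quadratic differentials that vanish at least twice at each zero of $\omega$. These are the products $2\alpha\omega$ with $\alpha\in H^{1,0}_{-1}(\hat X)$. This proves the isomorphism, and $\int_X|q'|=\int_{\hat X}|\alpha\omega|$ because $\rho$ has degree two.

Apply the construction of Section \ref{S:formula} to $(\hat X,\omega)$. Each $F_j$ is anti-invariant near $z_j$, so we may use $(f-\tau^*f)/2$ in place of $f$. Then $\tau$ negates $\omega_t$, and $(\hat X_t/\tau,\omega_t^2)$ is a path in the principal stratum with velocity $[\eta]$. The Beltrami differential \eqref{E:mu} descends to $X$, so
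$$
\langle D\pi[\eta],q'\rangle=\frac12\int_{\hat X}\rho^*q'\,\frac{\xi^{0,1}}\omega=\frac1{2i}\int_{\hat X}\xi\wedge\alpha .
$$
Since $\alpha$ is closed on all of $\hat X$ and $\eta-\xi$ is exact, we can replace $\xi$ by $\eta$ in the last integral.
\end{proof}

\subsection{Comparing the norms} If $\alpha$ is an Abelian differential, the Hodge norm of both $\alpha$ and $\overline\alpha$ is $\norm{\alpha}=(\int|\alpha|^2)^{1/2}$.

We recall two standard properties of a translation surface whose shortest saddle connection has length $2r$. First, the open cones of radius $r$ about the zeros are embedded and disjoint: if the cones grow at equal speed, then at the first contact two radii join to form a saddle connection. Second, a point at distance at least $r/2$ from the zeros is the center of an embedded open Euclidean disc of radius $r/2$. Otherwise a chord of the immersed disc would close up to a geodesic of length less than $r$, and the cylinder around it would be bounded by saddle connections no longer than that.

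\begin{prop}\label{P:dual}
Every Abelian differential $\alpha$ on $\hat X$ satisfies
$$\norm{\alpha}\le\frac2r\int_{\hat X}|\alpha\omega|.$$
\end{prop}

\begin{proof}
Put $N=\int_{\hat X}|\alpha\omega|$, and let $K$ be the set of points at $\omega$-distance at least $r/2$ from the zeros of $\omega$.

At each zero take a coordinate with $\omega=d(z^3)$, so that the cone of radius $s\le r$ is the disc $|z|<s^{1/3}$. The mean of the subharmonic function $|\alpha/dz|^2$ over this disc is nondecreasing in $s$, and halving $s$ multiplies the $z$-area of the disc by $2^{-2/3}<2/3$. Comparing $s=r/2$ with $s=r$ and summing over the disjoint cones, we get $\int_{\hat X-K}|\alpha|^2\le\frac23\norm\alpha^2$.

At a point of $K$, the mean value inequality for the holomorphic function $\alpha/\omega$ on the flat disc of radius $r/2$ gives $|\alpha/\omega|\le4N/(\pi r^2)$. Therefore
\[
\norm{\alpha}^2\le3\int_K|\alpha|^2=3\int_K\abs{\frac\alpha\omega}\,|\alpha\omega|\le\frac{12N^2}{\pi r^2}\le\frac{4N^2}{r^2}. \qedhere
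\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $\eta=\overline\beta$ with $\beta\in H^{1,0}_{-1}(\hat X)$, which we may assume is nonzero. By Corollary \ref{C:principal},
$$
\norm{D\pi[\eta]}_{\Teich}=\sup_{0\neq\alpha\in H^{1,0}_{-1}(\hat X)}\frac{\abs{\int_{\hat X}\alpha\overline\beta}}{\int_{\hat X}|\alpha\omega|}.
$$
The numerator is at most $\norm\alpha\norm\beta$, so Proposition \ref{P:dual} gives the upper bound. For $\alpha=\beta$, the numerator is $\norm\beta^2$ and the denominator is at most $\norm\beta\norm\omega=\norm\beta$, which gives the lower bound.
\end{proof}

\begin{rem}\label{R:poles}
The same proof works over $\cM_{g,n}$, where $q$ has a simple pole at each marked point and elements of $Q(X)$ have at most simple poles there. Add the preimages of these points to $\Sigma$, and count them as endpoints of saddle connections. At such a point we can take $\omega=dz$, and $\rho^*(h(u)\,du^2/u)=4h(z^2)\,dz^2$, so Corollary \ref{C:principal} is unchanged. In Proposition \ref{P:dual}, the factor $2^{-2/3}$ becomes $2^{-2}$ at these points. In this setting an example of Kahn and Wright, recalled in \cite[Section 3.3]{SZ}, shows that the order $1/r$ cannot be improved.
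\end{rem}

\subsection{A better constant}\label{SS:better} This optional subsection justifies the side remark in the introduction.

\begin{prop}\label{P:better}
Let $\alpha$ and $\omega$ be nonzero Abelian differentials on a compact Riemann surface. If every homologically nontrivial loop has $\omega$-length at least $2r$, then
$$\norm\alpha\le\frac1{\sqrt\pi\,r}\int|\alpha\omega|.$$
\end{prop}

The hypothesis holds in Theorem \ref{T:main}, since every nontrivial free homotopy class has a shortest representative made of saddle connections.

The statement is a relative of Massart and Muetzel's bound for the intersection form in terms of the homological systole \cite{MM}. The proof averages the area of a region over its center, using an invariant measure. This device is familiar from Berger's volume estimate \cite{B}, and Chodosh and Vikman use a closely related average to bound areas of balls in universal covers of surfaces \cite{CV}.

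\begin{proof}
Let $m$ be the measure $|\alpha\omega|$ and $N$ its mass. Delete the zeros of $\alpha\omega$ and put $h=|\alpha/\omega|$. In flat coordinates for $\alpha$ the density of $m$ is $1/h$, so the vector field $he^{i\theta}$ is divergence free for $m$. It also has unit $\omega$-length. Its flow $\phi^\theta_s$ is therefore defined for all time off the finitely many trajectories that meet a deleted point, and it preserves $m$. So the $\alpha$-length $t=t(x,\theta,s)=\int_0^sh(\phi^\theta_ux)\,du$ of a trajectory satisfies
\begin{equation}\label{E:average}
\int t(x,\theta,s)\,dm(x)=s\int h\,dm=s\norm\alpha^2 .
\end{equation}

By Fubini's Theorem, for almost every $x$ the map $(s,\theta)\mapsto\phi^\theta_sx$ is defined on an open subset of full measure in $(0,r)\times S^1$. This map is injective. Indeed, two trajectories with a common endpoint form a loop of $\omega$-length less than $2r$. The $\alpha$-period $te^{i\theta}-t'e^{i\theta'}$ of this loop must vanish, and so the trajectories coincide.

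Locally $te^{i\theta}$ is a flat coordinate for $\alpha$ at the endpoint, and $\partial t/\partial s=h$. Hence $m$ pulls back to $h^{-1}t\,dt\,d\theta=t\,ds\,d\theta$, and injectivity gives
$$\int_0^{2\pi}\!\!\int_0^r t(x,\theta,s)\,ds\,d\theta\le N.$$
Integrating against $dm(x)$ and using \eqref{E:average}, we obtain $\pi r^2\norm\alpha^2\le N^2$.
\end{proof}

\end{document}
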